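\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\slope}{sl}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\tor}{\mathrm{tor}}

\begin{document}

\title[Density of torsion in graded pieces of Nygaard filtration]{The density of torsion in graded pieces of Nygaard filtration for crystalline representations}
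\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a crystalline lattice over a $p$-adic field $K$ with Hodge--Tate weights $0=r_1\le\dots\le r_d=h$. We bound the total length of torsion, over any interval of degrees, in the graded pieces of the integral Hodge filtration of $T$. For unramified $K$ the bound over all degrees is $\frac1{pd}\sum_{j<l}(r_l-r_j)+O(\log h)$. Thus in rank two, asymptotically at most half of the degrees allowed by a theorem of T.~Liu can carry torsion. We construct representations that attain the bound on all intervals at once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $\kappa$ of characteristic $p>0$ and a totally ramified extension $K$ of $K_0=W(\kappa)[\frac1p]$ of finite degree $e$. Choose a uniformizer $\pi$, with $\pi=p$ if $e=1$, and let $E\in\fS=W(\kappa)[\![u]\!]$ be its minimal polynomial. Normalize the valuation by $v(p)=1$. Let $T$ be a lattice in a crystalline representation of $G_K$ with Hodge--Tate weights $0=r_1\le\dots\le r_d=h$, where $h\ge2$ and the conventions are those of \cite{Liu}. Its Kisin module $\M$ contains $\M^*=\fS\otimes_{\varphi,\fS}\M$, which carries the Nygaard filtration $\Fil^i\M^*=\M^*\cap E^i\M$. Let $\Fil^iM$ be the image filtration on $M=\M^*/E\M^*$, and put
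\[
\ell_i=\tfrac1e\operatorname{length}_{\O_K}(\gr^iM)_\tor,\qquad d_i=\#\{j\mid r_j<i\}.
\]

We also allow coefficients. Suppose $F\subset K_0$ is finite over $\Q_p$ and $T$ is an $\O_F$-lattice of rank $d$ with nonnegative weights. Then $\M,\M^*,M$ denote the direct summands on which $\O_F$ acts through the inclusion $\O_F\subset W(\kappa)$, and the $r_j$ are the weights labelled by this embedding.

For $K=K_0$ and $F=\Q_p$, Liu \cite[Thm.~1.1]{Liu} proved that
\begin{equation}\label{eq-Liu}
\{i\mid \ell_i\ne0\}\subset\{r_j+mp\mid m>0,\ r_j+mp\le h\}.
\end{equation}
We show that the degrees on the right cannot carry torsion independently of one another. Set
\[
c_K=\frac1p\quad\text{if }e=1,\qquad
c_K=v(E'(\pi))+\max_{\pi'\ne\pi}v(\pi-\pi')\quad\text{if }e>1,
\]
where $\pi'$ runs over the roots of $E$. So $c_K=1$ if $e>1$ is prime to $p$. Throughout, the constants in $O(\cdot)$ depend only on $K$, $\pi$ and $d$.

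\begin{theorem}\label{Thm-1}
For all integers $a\le b$,
\[
\sum_{i=a}^b\ell_i\ \le\ \frac{c_K}{d}\sum_{i=a}^b d_i(d-d_i)+O(\log h).
\]
In particular $\sum_i\ell_i\le\frac{c_K}d\sum_{j<l}(r_l-r_j)+O(\log h)$.
\end{theorem}

For unramified $K$ the $\ell_i$ are integers, and we obtain a refinement of \eqref{eq-Liu}.

\begin{corollary}
Let $K$ be unramified. If $r_k\le a\le b\le r_{k+1}$, then at most $\frac{k(d-k)}{pd}(b-a)+O(\log h)$ of the modules $\gr^aM,\dots,\gr^bM$ have nonzero torsion.
\end{corollary}

If the weights are distinct modulo $p$, the right side of \eqref{eq-Liu} has density $k/p$ between $r_k$ and $r_{k+1}$. The corollary lowers this by the factor $1-k/d$. For $d=2$, at most half of the multiples of $p$ in any interval carry torsion, up to $O(\log h)$.

The main term of Theorem \ref{Thm-1} is optimal. By the \emph{gaps} of a nondecreasing sequence we mean the differences of consecutive terms.

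\begin{theorem}\label{Thm-2}
\begin{enumerate}
\item Let $K$ be unramified and let $0=r_1\le\dots\le r_d=h$ be integers. Assume one of the following:
\begin{enumerate}
\item[(a)] $F=\Q_p$, and the largest gap of $(r_j)$ is at most $p$ times the smallest;
\item[(b)] $F=\Q_{p^2}\subset K$, with no condition on the $r_j$.
\end{enumerate}
Then there is a $T$ with these weights such that, for all $a\le b$,
\[
\sum_{i=a}^b\ell_i=\frac1{pd}\sum_{i=a}^bd_i(d-d_i)+O(\log h).
\]
\item Let $K/\Q_p$ be finite and ramified, and $F=\Q_p$. There is a $d$ such that, for every $h$, some $T$ of rank $d$ has $\ell_i=\frac{c_K}d\,d_i(d-d_i)$ for all $0<i<h$.
\end{enumerate}
\end{theorem}

Case (a) covers rank two and all arithmetic progressions, for every $p$. For example, the largest total torsion of a rank two $\Z_p$-lattice over $\Q_p$ is $\frac h{2p}+O(\log h)$. One would like to drop the condition on gaps in (a), but this is impossible. For the weights $(0,0,h)$ the main term is $\frac{2h}{3p}$, and we prove a strictly smaller bound.

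\begin{proposition}\label{prop-00h}
If $K$ is unramified, $F=\Q_p$ and the weights are $(0,0,h)$, then $\sum_i\ell_i\le\frac{p+1}{p(2p+1)}h+O(\log h)$.
\end{proposition}

We do not determine the exact main term for $\Z_p$-lattices with such uneven weights. For unramified $K$ it is at least half of the one in Theorem \ref{Thm-1}. Indeed, a direct sum of twists of rank two examples with weights $\{r_j,r_{d+1-j}\}$, and a character if $d$ is odd, has total torsion $\frac1{2p}\sum_i\min(d_i,d-d_i)+O(\log h)$.

The role of this torsion in the shape of Frobenius goes back to \cite{GLS}. Liu's theorem was motivated by a mod $p$ result of Gee and Kisin, since strengthened in \cite{BGK}. It was reproved with the Sen operator by Gao--Liu \cite{GL} and Pham \cite{Pham}. Gao and Liu also bound the exponent and the number of generators of $(\gr^iM)_\tor$, and Min \cite{Min} bounds the exponent for general $K$. These results treat one degree at a time. For unramified $K$ and $d=2$ the Sen operator gives $\ell_i\le v(i)$ for $0<i<h$, which sums to about $\frac h{p-1}$, more than twice the true maximum.

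Our proofs use the connection $\nabla$ on a whole disc around $\pi$. The Galois action bounds $\nabla$ on $\Fil^i\M^*$ independently of the weights, by a variant of the method of \cite[Lem.~2.3]{Liu} and \cite{GLS}. An estimate of Dwork and Robba \cite{DR} then gives a basis of $\Fil^i\M^*$ on the disc which is adapted to the Hodge filtration and integral up to $p^{O(\log h)}$. We compare two such bases using the concavity of Gauss valuations. For Theorem \ref{Thm-2}(1) we build a filtered $\varphi$-module from three osculating flags of a rational normal curve, and we locate its Kisin modules by a minimum principle.

\section{Construction of an almost adapted basis of $\Fil^i\M^*$}

\subsection{Preliminary on Gauss valuations and Nygaard filtration}

Let $\O$ be the ring of analytic functions on the open unit disc over $K_0$, and let $\F$ be the fraction field of $K\otimes_{K_0}\O$. Put $z=u-\pi$ and $\lambda=\prod_{n\ge0}\varphi^n(E/E(0))$. For $s>0$ let $v_s$ be the valuation on $\F$ with
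\[
v_s\Big(\sum a_nz^n\Big)=\min_n\,(v(a_n)+ns).
\]
For $s\le1/e$ the same formula holds with $u$ in place of $z$. The valuation of a matrix is the least valuation of its entries. We write $O_s(\cdot)$ when the constant may also depend on $s$.

Let $s_K$ be the largest value of $v(z)$ at a zero of $\lambda$ other than $\pi$. Thus $s_K=1/p$ if $e=1$, and $s_K=\max_{\pi'\neq\pi} v(\pi-\pi')$ otherwise. In both cases
\begin{equation}\label{eq-vE}
v_s(E)=c_K+s-s_K\qquad(s\ge s_K).
\end{equation}
Let $\A\subset\F$ be the ring of functions without poles in the disc $v(z)>s_K$. For $g\in\A$, the function $v_s(g)$ is nondecreasing in $s\ge s_K$, with limit $v_\infty(g):=v(g(\pi))$.

\begin{lemma}\label{lem-concave}
For $0\ne g\in\fS$, the ratio $v_s(g)/v_s(E)$ is nonincreasing in $s$.
\end{lemma}
\begin{proof}
By Weierstrass preparation we may assume that $g$ is a distinguished polynomial. If $\beta$ is a root of $g$ and $\pi''$ is a root of $E$ nearest to $\beta$, then $v(\beta-\pi')=\min(v(\beta-\pi''),v(\pi''-\pi'))$ for every root $\pi'$ of $E$. The roots of $g$ are stable under conjugation over $K_0$, so
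\[
v_s(g)=\frac1e\sum_\beta\sum_{\pi'}\min(s,v(\beta-\pi'))=\frac1e\sum_\beta\min\big(v_s(E),v(E(\beta))\big).
\]
The claim follows because $v_s(E)$ increases with $s$.
\end{proof}

Write $\M(T)$ and $D(T)$ for the full Kisin module and filtered $\varphi$-module of $T$. Let $D\subset D(T)$ be the summand corresponding to $\M$, and $D_K=K\otimes_{K_0}D$. By \cite[\S1.2]{Kis}, the isomorphism $D(T)\simeq(\M(T)/u)[\frac1p]$ lifts to a $\varphi$-equivariant inclusion $D(T)\subset\O\otimes\M(T)$. Under it $\O\otimes D\subset\O\otimes\M^*$, with equality after inverting $\varphi(\lambda)$. Moreover $\lambda^{h'}\M\subset\O\otimes D$ if $h'$ bounds all the weights of $T$, and
\begin{equation}\label{eq-Kisin}
K[\![z]\!]\otimes\M=\sum_nz^{-n}K[\![z]\!]\cdot\Fil^nD_K .
\end{equation}
The ring $\A$ is flat over the principal ideal domain $\fS[\frac1p]$, and $E/z$ and $\varphi(\lambda)$ are units in $\A$. Hence
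\begin{equation}\label{eq-Fil}
\A\otimes\Fil^i\M^*=\Big\{\sum_{n\ge0}x_nz^n\in\A\otimes D\ \Big|\ x_n\in\Fil^{i-n}D_K\Big\}.
\end{equation}

As in \cite[Lem.~2.1]{Liu}, we have $\Fil^{i+1}\M^*/E\Fil^i\M^*=\Fil^{i+1}M$, and $\gr^i\M^*\subset E^i\M/E^{i+1}\M$ is $\O_K$-free. So $\Fil^i\M^*$ is $\fS$-free, and $\Fil^{i+1}M$ is a direct summand of its reduction modulo $E$. Fix an $\fS$-basis of each $\Fil^i\M^*$. For $x\in\F\otimes D$, let $\nu^i_s(x)$ be the least value of $v_s$ on the coordinates of $x$ in this basis.

\begin{lemma}\label{lem-minor}
Let $0\le a<b\le h$, with no $r_j$ in the open interval $(a,b)$. Put $k=d_b$ and $L=b-a$, and let $A$ be the matrix of the inclusion $\Fil^b\M^*\subset\Fil^a\M^*$. Then $\det A\in E^{kL}\fS^\times$ and
\[
\sum_{a<i<b}\ell_i=v_\infty(\wedge^{d-k}A).
\]
\end{lemma}
\begin{proof}
The determinant divides a power of $E$, and \eqref{eq-Fil} gives its order at $\pi$. The image of $A$ modulo $E$ is $\Fil^bM$. It has finite colength in the direct summand $\Fil^{a+1}M$, which has rank $d-k$.
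\end{proof}

\subsection{The size of $\nabla$ on $\Fil^i\M^*$}

Let $\nabla=d/dz$ act on $\F\otimes D$ through the first factor.

\begin{lemma}\label{lem-nabla}
For $i\ge0$, $s>0$ and $x\in\F\otimes D$, we have $\nu_s^i(\nabla x)\ge\nu^i_s(x)-O_s(1)$.
\end{lemma}
\begin{proof}
Let $X\in{\rm M}_d(\O)$ express a basis of $D$ in the basis of $E^{-i}\Fil^i\M^*\supset\M^*$. Its determinant vanishes only at zeros of $\lambda$. The matrix of $\nabla$ on $\Fil^i\M^*$ is $iE'/E-X'X^{-1}$, so we must bound $v_s(X'X^{-1})$ from below. By \eqref{eq-Fil} this matrix has at most a simple pole at $\pi$, hence also at its conjugates. Thus $EX'X^{-1}$ has no pole in the disc $v(u)\ge1/e$, and it is enough to treat $s\le1/e$.

Embed $\fS$ in $\Ainf$ by $u\mapsto[\pi^\flat]$. This extends to $\O\to B^+=\bigcap_n\varphi^n(B^+_{\rm cris})$. The ring $B^+$ has a Gauss valuation extending $v_s$, which is nonnegative on $\Ainf$ and positive on its maximal ideal \cite[\S\S1.4, 1.10]{FF}. Let $\zeta$ be a compatible system of primitive $p^n$-th roots of unity, and put $t=\log[\zeta]$ and $w=\varphi^{-1}([\zeta]-1)$.

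The group $G_K$ acts semilinearly on $\Ainf\otimes\M^*$. This action preserves $\Ainf\otimes\Fil^i\M^*$, and after extending scalars to $B^+_{\rm cris}$ it fixes $D$; see the proof of \cite[Lem.~2.3]{Liu}, where $K$ may be ramified. The ideal $E\Ainf$ is also $G_K$-stable. For each integer $c\ge0$, some element of $G_K$ sends $u$ to $[\zeta]^cu$. Its matrix on $\Ainf\otimes E^{-i}\Fil^i\M^*$ is
\[
\Gamma_c=X(u)X([\zeta]^cu)^{-1}\in\GL_d(\Ainf).
\]
Put $\Delta_n=\sum_{c=0}^n(-1)^{n-c}\binom nc\Gamma_c$. For $m\ge1$ the matrix $Z=\varphi^m(X)$ is invertible at $\pi$, and Taylor's formula in $B^+_{\rm dR}$ gives
\[
\varphi^m(\Gamma_c)=\sum_{l\ge0}\frac{(ct)^l}{l!}\,Z\cdot\Big(u\frac d{du}\Big)^l(Z^{-1}).
\]
Modulo $t^n$ this is a polynomial in $c$ of degree less than $n$. So $\varphi^m(\Delta_n)$ is divisible by $t^n$ for all $m\ge1$. An element of $\Ainf$ whose Frobenius iterates all lie in $t^nB^+_{\rm dR}$ is divisible by $([\zeta]-1)^n$ \cite[\S5.1]{Fon}. Applying this to $\varphi(\Delta_n)$, we get $w^n\mid\Delta_n$. Therefore
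\[
\frac{\Gamma_c-1}c=\sum_{n=1}^c\binom{c-1}{n-1}\frac{\Delta_n}n
\]
has valuation at least $\min_{n\geq 1}(nv_s(w)-v(n))$. Take $c=p^m$ and let $m\to\infty$. The left side tends to $-tuX'X^{-1}$ for $v_s$, which proves the lemma.
\end{proof}

Put $\partial_n=z^n\nabla^n/n!$, so that $\partial_nz^m=\binom mnz^m$. On $\F$ we have
\[
\partial_n(gg_1)=\sum_l\partial_l(g)\,\partial_{n-l}(g_1),\qquad v_s(\partial_ng)\ge v_s(g).
\]
The inequality is clear for power series, and it passes to quotients by the Leibniz rule and induction. The next lemma is due to Dwork and Robba \cite{DR}. We recall the short proof.

\begin{lemma}\label{lem-DR}
Let $V\subset\F$ be a $K$-subspace of dimension at most $d$, and $n\ge1$. There are $a_0,\dots,a_{d-1}\in\F$ with $v_s(a_l)\ge-(d-1)\log_pn$ such that $\partial_ng=\sum_la_l\partial_lg$ for all $g\in V$.
\end{lemma}
\begin{proof}
Fix $0\ne g_1\in V$ and put $q=g/g_1$. If $d=1$, then $q$ is constant. If $d>1$, the derivatives $q'$ lie in a space of dimension less than $d$. By induction and the identity $l\,\partial_lq=z\,\partial_{l-1}(q')$, each $\partial_lq$ with $1\le l\le n$ is a combination of $\partial_1q,\dots,\partial_{d-1}q$. The coefficients are independent of $g$ and have valuation at least $-(d-1)\log_pn$. Now apply the Leibniz rule to $g=g_1q$ and to $q=g/g_1$. This only introduces factors $\partial_l(g_1)/g_1$ and $g_1\partial_l(1/g_1)$, which are integral.
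\end{proof}

Apply this lemma to the span of the coordinates, with respect to a basis of $D$, of a basis vector of $\Fil^i\M^*$. With Lemma \ref{lem-nabla} and the Leibniz rule we get, for all $x\in\F\otimes D$ and $n\ge1$,
\begin{equation}\label{eq-DR}
\nu^i_s(\partial_nx)\ge\nu_s^i(x)-(d-1)\log_pn-O_s(1).
\end{equation}

\subsection{Construction of the basis}

The operators $\partial_l$ isolate the terms of a Taylor series $x=\sum x_mz^m$. For $n_0\ge n$ there are integers $c_m$ with
\begin{equation}\label{eq-Taylor}
x_nz^n=\sum_{l=n}^{n_0}(-1)^{l-n}\binom ln\partial_lx+\sum_{m>n_0}c_mx_mz^m .
\end{equation}
From now on put $s'=s_K+1/h$.

\begin{proposition}\label{prop-basis}
Let $0\le i\le h$. The following hold uniformly in $s\in[s',\infty]$.
\begin{enumerate}
\item If $x=\sum x_nz^n\in\Fil^i\M^*$, then $\nu^i_s(x_nz^n)\ge-O(\log h)$ for all $n$.
\item There is a basis $f_1,\dots,f_d$ of $D_K$ with the following properties. For each $n\le i$, the $f_j$ with $r_j\ge n$ span $\Fil^nD_K$. The matrix $P_i\in\GL_d(\A)$ of the vectors $z^{\max(0,i-r_j)}f_j$ in the basis of $\Fil^i\M^*$ satisfies $v_s(P_i^{\pm1})\ge-O(\log h)$.
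\end{enumerate}
\end{proposition}
\begin{proof}
(1) By \eqref{eq-Fil}, $\partial_lx$ lies in $z^{\max(0,l-h)}\A\otimes\Fil^i\M^*$. So \eqref{eq-DR} at $s_K$ gives, for $l\ge1$,
\[
\nu^i_{s'}(\partial_lx)\ge\frac{\max(0,l-h)}h-(d-1)\log_pl-O(1)\ge-O(\log h).
\]
Let $n_0\to\infty$ in \eqref{eq-Taylor}. This proves (1) for $s=s'$, hence for $s\ge s'$.

(2) The reduction of $\A\otimes\Fil^i\M^*$ modulo $z$ is the graded space
\[
\Fil^iD_K\oplus\bigoplus_{n=1}^iz^n\gr^{i-n}D_K .
\]
In it, each vector of our $\fS$-basis is a finite sum of its Taylor terms. By multilinearity we can choose one term from each vector so that the matrix $P_i$ of the chosen terms has $v_\infty(\det P_i)\le0$. These terms give a homogeneous basis of the graded space. After reordering they therefore have the stated form, and they are an $\A$-basis by \eqref{eq-Fil}. Part (1) bounds $P_i$. Since $v_s(\det P_i)\le v_\infty(\det P_i)\le0$, Cramer's rule bounds $P_i^{-1}$.
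\end{proof}

\subsection{The proof of Theorem \ref{Thm-1}}

We have $\gr^iM=0$ outside $[0,h]$. Cutting an interval at the weights, we are reduced to the following two cases.

\subsubsection{The case of a single degree}
We show that $\ell_i=O(\log h)$. Let $x=\sum x_nz^n\in\Fil^i\M^*$ have torsion image in $\gr^iM$, so that $x_0\in\Fil^{i+1}D_K$. By Proposition \ref{prop-basis}(1) with $s=\infty$, there are an integer $m=O(\log h)$ and $y\in\Fil^i\M^*$ with $y-p^mx_0\in z\A\otimes\Fil^i\M^*$. By \eqref{eq-Fil}, $y$ lies in $\M^*\cap E^{i+1}(\A\otimes\M)=\Fil^{i+1}\M^*$. Its image in $M$ is $p^mx_0$. Hence $p^m$ kills $(\gr^iM)_\tor$, and $\ell_i\le dm$.

\subsubsection{The case of an interval without weights}
We need a lemma from linear algebra.

\begin{lemma}\label{lem-linear}
Let $B$ be an invertible $d\times d$ matrix over a valued field, with $k$ marked columns. Suppose that for each $j$, every $j\times j$ minor of least valuation uses at most $jk/d$ marked columns. Then some maximal minor of the unmarked columns has valuation at most $\frac{d-k}d\,v(\det B)$.
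\end{lemma}
\begin{proof}
Use integral row operations and permutations of columns, always pivoting at an entry of least valuation. This makes $B$ upper triangular, with diagonal valuations $\alpha_1\le\dots\le\alpha_d$ and with row $j$ of valuation $\alpha_j$. Row operations preserve the valuation of the wedge product of any set of columns. The first $j$ columns now contain a $j\times j$ minor of least valuation. So the set $J$ of positions of unmarked columns satisfies $\#(J\cap[1,j])\ge j\frac{d-k}d$. The principal minor on $J$ has valuation $\sum_{j\in J}\alpha_j$, and
\[
\sum_{j\in J}\alpha_j-\frac{d-k}d\sum_j\alpha_j=-\sum_{j<d}\Big(\#(J\cap[1,j])-j\frac{d-k}d\Big)(\alpha_{j+1}-\alpha_j)\le0.\qedhere
\]
\end{proof}

Let $a,b,k,L,A$ be as in Lemma \ref{lem-minor}, and put $\phi_j(s)=v_s(\wedge^jA)$. Elementary divisors give $\phi_j(s)\le\frac jdv_s(\det A)=\frac{jkL}dv_s(E)$. By Lemma \ref{lem-concave} the ratio $\phi_j(s)/v_s(E)$ is nonincreasing. With \eqref{eq-vE} we obtain
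\begin{equation}\label{eq-growth}
\phi_j(\tilde s)-\phi_j(s)\le\frac{jkL}d(\tilde s-s)\qquad(s_K\le s\le\tilde s).
\end{equation}
Put $B=P_a^{-1}AP_b$. By Proposition \ref{prop-basis},
\begin{equation}\label{eq-AB}
v_s(\wedge^jB)=\phi_j(s)+O(\log h)\qquad(s'\le s\le\infty).
\end{equation}
Mark the first $k$ columns of $B$. They are divisible by $z^L$, by \eqref{eq-Fil}. The remaining columns form a matrix $B_0$ which is \emph{constant}, because it expresses a basis of $\Fil^bD_K$ in a basis of $\Fil^aD_K$. Lemma \ref{lem-minor} and \eqref{eq-AB} give
\begin{equation}\label{eq-B0}
\sum_{a<i<b}\ell_i=v(\wedge^{d-k}B_0)+O(\log h).
\end{equation}

Let $s''=s'+C(\log h)/L$, with a constant $C$ to be chosen. Suppose a $j\times j$ minor of $B$ has least valuation at $s''$ and uses $c$ marked columns. It is divisible by $z^{cL}$, so
\[
cC\log h\le v_{s''}(\wedge^jB)-v_{s'}(\wedge^jB)\le\frac{jk}dC\log h+O(\log h)
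\]
by \eqref{eq-growth} and \eqref{eq-AB}. The last constant does not depend on $C$. For large $C$ we get $c<(jk+1)/d$, that is, $c\le jk/d$. So Lemma \ref{lem-linear} applies to $B$ and $v_{s''}$, and
\[
v(\wedge^{d-k}B_0)\le\frac{d-k}d\,kL\,v_{s''}(E)+O(\log h)=\frac{k(d-k)}d\,c_KL+O(\log h).
\]
Together with \eqref{eq-B0}, this proves Theorem \ref{Thm-1}. \qed

If $k=d-1$, the case $j=1$ above shows that $v(B_0)=v_{s''}(B)$. So in this case \eqref{eq-growth}--\eqref{eq-B0} also give
\begin{equation}\label{eq-corank1}
\sum_{a<i<b}\ell_i\le v_{s_K}(A)+O(\log h).
\end{equation}

\section{Construction of representations with maximal torsion}

\subsection{The filtered $\varphi$-module}\label{sub-D}

In this subsection and the next, $K=F=\Q_{p^f}$, where $f=1$ in case (a) of Theorem \ref{Thm-2}(1) and $f=2$ in case (b). We assume that $h$ is large in terms of $p$ and $d$.

Write $[j]=\{1,\dots,j\}$. For $\xi\in\mathbb R^d$ and $I\subset[d]$, put $\xi_I=\sum_{l\in I}\xi_l$, and let $\bar\xi$ be $\xi$ with its mean subtracted from each entry. For a basis $(b_l)$, put $b_I=\bigwedge_{l\in I}b_l$.

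Let $D$ be the dual of the space of polynomials in $K[w]$ of degree less than $d$. Let $e_l$ and $e'_l$ be the linear forms giving the coefficients of $w^{d-l}$ and of $(w-1)^{d-l}$ in the expansions at $0$ and $1$. Then
\begin{equation}\label{eq-triang}
e'_l\in e_l+\sum_{n<l}\Z e_n .
\end{equation}

Let $0<j<d$. Call a triple $(I,J,H)$ of $j$-element subsets of $[d]$ \emph{good} if
\[
\min\big(\bar\mu_H-\bar\mu_I+\bar\xi_J,\ \ \bar\mu_J-\bar\mu_I+\bar\xi_H\big)\ \ge\ \frac{\xi_d-\xi_1}d
\]
whenever $\mu,\xi\in\mathbb R^d$ are nondecreasing and every gap of $\xi$ is at most every gap of $\mu$. The next lemma rests on the classical Wronskian argument for osculating flags; compare \cite{EH}.

\begin{lemma}\label{lem-good}
There is an integer $N=O(1)$ with the following property. For every decomposable linear form $y$ on $\wedge^jD$ with $\min_Iv(y(e_I))=0$, there is a good triple $(I,J,H)$ such that $y(e_I)$, $y(e_J)$ and $y(e'_H)$ have valuation at most $N$.
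\end{lemma}
\begin{proof}
These forms $y$ make up a compact set, so it suffices to make the three values nonzero. The form $y$ corresponds to a $j$-dimensional space of polynomials. Let $I$, $J$, $H$ be the sets of values of $d-\deg P$, $d-\operatorname{ord}_0P$, $d-\operatorname{ord}_1P$ on its nonzero elements $P$. Echelon bases show that $y(e_I)y(e_J)y(e'_H)\ne0$.

The $l$-th smallest degree is at least the $l$-th smallest order of vanishing at any point. So $I\le J$ and $I\le H$ termwise. Let $\Sigma I$ be the sum of the elements of $I$, and let $U=\{d-j+1,\dots,d\}$. The Wronskian of our space has degree $\Sigma U-\Sigma I$. It vanishes to orders $\Sigma U-\Sigma J$ at $0$ and $\Sigma U-\Sigma H$ at $1$. Hence $\Sigma U-\Sigma J\le\Sigma H-\Sigma I$. If $\gamma$ is the least gap of $\mu$, then
\[
\bar\xi_U-\bar\xi_J\le\gamma(\Sigma U-\Sigma J)\le\gamma(\Sigma H-\Sigma I)\le\bar\mu_H-\bar\mu_I .
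\]
Finally $\bar\xi_U=\frac1d\sum_{l\in U,\,n\notin U}(\xi_l-\xi_n)\ge(\xi_d-\xi_1)/d$. The same argument applies with $J$ and $H$ exchanged.
\end{proof}

Let $r=(r_1,\dots,r_d)$. Define vectors $r^{(m)}$ and $\mu^{(m)}$ for $m\ge0$ as follows.
\begin{itemize}
\item In case (a), $r^{(m)}=\mu^{(m)}=r$.
\item In case (b), put $R_l=p^2h(l-1)$. For even $m$, $r^{(m)}=r$ and $\mu^{(m)}=R/p$. For odd $m$, $r^{(m)}=\mu^{(m)}=R$.
\end{itemize}
All gaps of $\mu^{(m)}$ are at least $h/(pd)$. Choose $\beta^{(m)}\in\Z^d$, depending only on $m$ modulo $f$, with the same sum as $r^{(m)}$ and with
\begin{equation}\label{eq-beta}
\bar\beta^{(m)}=(1-\tfrac1p)\bar\mu^{(m)}+O(1).
\end{equation}
Define diagonal automorphisms of $D$ by $g_0=1$ and $g_{m+1}e_l=p^{\beta_l^{(m)}}g_me_l$. Then $g_{m+f}=g_fg_m$. Let $\Fil_m$ be the filtration of $D$ whose $n$-th step is spanned by the $g_me'_l$ with $r^{(m)}_l\ge n$.

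These data define a filtered $\varphi$-module $\bigoplus_{0\le m<f}\varphi^{-m}D$ with coefficients in $F$. Here $D$ is the summand labelled by the identity, $\varphi^f$ acts on $D$ as $g_f$, and for every $m\ge0$ the map $\varphi^m$ carries the Hodge filtration of $\varphi^{-m}D$ to $\Fil_m$.

We claim that this module is weakly admissible. It suffices to test $F$-stable subobjects \cite[Prop.~3.1.1.5]{BM}. Since $g_f$ has distinct eigenvalues, these correspond to the subspaces $D_I=\langle e_l\mid l\in I\rangle$. Let $j=\#I$, with $0<j<d$. A nonzero polynomial with at most $d-j$ monomials cannot vanish to order $d-j$ at $1$. Dually, $D_I\cap\langle e'_{j+1},\dots,e'_d\rangle=0$. So the jumps of $\Fil_m$ on $D_I$ are $r^{(m)}_1,\dots,r^{(m)}_j$. Since $\bar r^{(1)}_{[j]}\le-h/d$ and $h$ is large,
\[
\sum_{m<f}\bar r^{(m)}_{[j]}\le\bar r^{(1)}_{[j]}\le(1-p^{-f})\bar r^{(1)}_{[j]}-O(1)\le\sum_{m<f}\bar\beta_I^{(m)} .
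\]
The total Hodge and Newton numbers agree by construction, so the claim follows. By \cite{CF} the module comes from a crystalline $F$-representation. Let $T$ be any stable $\O_F$-lattice in it.

\subsection{The position of $\Fil^i\M^*$ at $s=1/p$}

Fix $0\le i\le h$ and put $\N=E^{-i}\Fil^i\M^*$, so that $\M^*\subset\N\subset\M$. For $x\in\F\otimes\wedge^jD$, let $\nu_s(x)$ be the least value of $v_s$ on the coordinates of $x$ in a basis of $\wedge^j\N$. For $j=1$ this differs from $\nu^i_s$ by a constant, so it satisfies \eqref{eq-DR}.

\begin{lemma}\label{lem-orth}
Let $0<s\le1$, and let $(b_l)$ be a basis of $D$ which is orthogonal for the restriction of $\nu_s$ to $D$. Then for all $I\subset[d]$,
\[
0\le\nu_s(b_I)-\sum_{l\in I}\nu_s(b_l)\le O_s(\log h).
\]
\end{lemma}
\begin{proof}
We first prove a crude bound. Choose a basis of $\M(T)$ compatible with its summands, and let $\Phi$ be the matrix of Frobenius. Let $X$ be the matrix of the basis of $D(T)$ with $X(0)=1$. Then $X=\Phi\,\varphi(X)\,\Phi(0)^{-1}$, and $v(\Phi(0)^{-1})\ge-h'$, where $h'=O(h)$ is the largest weight of $T$. So for $n\ge1$ the coefficient of $u^n$ in $X$ has valuation at least $-h'(1+\log_pn)$. As $v_s(\det X)\le0$, we get $v_s(X^{\pm1})\ge-O_s(h)$. Thus $\nu_s$ differs by $O_s(h)$ from the least value of $v_s$ on coordinates in a fixed basis of $D$.

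Let $x=\sum x_nz^n\in\O\otimes D$ be $\lambda^{h'}$ times a basis vector of $\N$. The crude bound at $s$ and $s/2$ gives $\nu_s(x_nz^n)\ge ns/2-O_s(h)$. This exceeds $\nu_s(x)$ for $n>n_0$, where $n_0=O_s(h)$. Now \eqref{eq-Taylor} and \eqref{eq-DR} give $\nu_s(x_nz^n)\ge\nu_s(x)-O_s(\log h)$ for all $n$. Writing $x=\sum a_lb_l$ with $a_l\in\O$, orthogonality yields
\[
v_s(a_l)+\nu_s(b_l)\ge\nu_s(x)-O_s(\log h).
\]
Taking the wedge product over a basis of $\N$ gives the upper bound for $I=[d]$. The remaining assertions follow from $\nu_s(x\wedge x')\ge\nu_s(x)+\nu_s(x')$.
\end{proof}

Put $s_m=p^{-m}$ and $\rho_l=\min(i,r_l)$. For $0\ne x\in\wedge^jD$, put
\[
\bar\nu_s(x)=\nu_s(x)-\tfrac jd\,\nu_s(e_{[d]}),
\]
and let $\slope^-_m(x)$ and $\slope^+_m(x)$ be its left and right derivatives at $s=s_m$.

\begin{lemma}\label{lem-slope}
For $m\ge1$, the function $\bar\nu_s(x)$ is concave on $[s_{m+1},s_m]$. Moreover
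\[
\slope^-_m(g_me'_H)-\slope^+_m(g_me'_H)\ge p^m\bar r^{(m)}_H,\qquad \slope^+_1(e'_J)\ge\bar\rho_J .
\]
\end{lemma}
\begin{proof}
For any nonzero element of $\O\otimes\wedge^j\N$, the function $\nu_s$ is concave and nondecreasing in $s$. Near $u=p$ the module $\O\otimes\N$ has the basis $z^{-\rho_l}e'_l$. Near the roots of $\varphi^m(E)$ with $m\ge1$, we have $\N=\M$ and $\M(T)=(\varphi^m)^*\M(T)$. So by \eqref{eq-Kisin} it has there the basis $\varphi^m(E)^{-r_l^{(m)}}g_me'_l$. Elsewhere it equals $\O\otimes D$.

Thus $g_me'_H$ is divisible by $\varphi^m(E)^{r^{(m)}_H}$, and $e'_J$ is divisible by $z^{\rho_J}$. For $j=d$ these divisors account for all the zeros. Since $v_s(z)=s$ and $v_s(\varphi^m(E))=\min(1,p^ms)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop-position}
For all $l$, we have $\nu_{1/p}(g_1e_l)\ge\frac1d\,\nu_{1/p}(g_1e_{[d]})-O(\log h)$.
\end{proposition}
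\begin{proof}
Changing $i$ by $O(1)$ changes $\nu_{1/p}$ by $O(1)$. So we may assume that $i$ is large in terms of $p$ and $d$. For $m\ge1$ and $\#I=j$, put
\[
\psi_I(m)=\nu_{s_m}(g_me_I)-\tfrac jd\,\nu_{s_m}(g_me_{[d]}),\qquad \psi_j(m)=\min_{\#I=j}\psi_I(m).
\]
Then $\psi_0=\psi_d=0$, and we must bound $\psi_1(1)$ from below. By definition
\begin{equation}\label{eq-diff}
\bar\nu_{s_m}(e_I)-\bar\nu_{s_{m+1}}(e_I)=\psi_I(m)-\psi_I(m+1)+\bar\beta^{(m)}_I .
\end{equation}
Both $\N$ and $(\varphi^f)^*\N$ lie between $\M$ and $(E\varphi(E)\cdots\varphi^f(E))^{h'}\M$. Also $\varphi^f(g_me_I)=g_{m+f}e_I$ and $v_{s_{m+f}}\circ\varphi^f=v_{s_m}$. Hence
\begin{equation}\label{eq-Frob}
\psi_j(m+f)=\psi_j(m)+O(hp^{-m}).
\end{equation}

Let $m_0\ge2$ be a constant, to be chosen in terms of $p$ and $d$. Choose $0<j<d$ and $1\le m\le m_0$ to minimize $\psi_j(m)/(j(d-j))$, and call the minimum $-\delta$. We derive a contradiction if $\delta$ exceeds a large multiple of $\log h$.

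Let $\Lambda\subset D$ be the $\O_K$-lattice spanned by the $g_me_l$. Two norms on $D$ have a common orthogonal basis \cite{GI}. So $\Lambda$ has a basis $(b_l)$ which is orthogonal for $\nu_{s_m}|_D$, with $t_l=\nu_{s_m}(b_l)$ nondecreasing. By Lemma \ref{lem-orth} and minimality,
\[
t_{j+1}-t_j+O(\log h)\ge\psi_{j+1}(m)+\psi_{j-1}(m)-2\psi_j(m)\ge2\delta .
\]
As $\delta$ is large, Lemma \ref{lem-orth} shows that $\nu_{s_m}(b_I)>\nu_{s_m}(b_{[j]})+N$ for all $I\ne[j]$ of size $j$.

Let $y$ be the coefficient of $b_{[j]}$, a decomposable linear form on $\wedge^jD$. Suppose $x\in\wedge^j\Lambda$ has $v(y(x))\le N$. Then the term $y(x)b_{[j]}$ strictly dominates the other terms of $x$ at $s_m$, hence also near $s_m$. So all such $x$ have the same one-sided derivatives $\slope^\pm:=\slope_m^\pm(b_{[j]})$. Moreover $\nu_{s_m}(x)$ is within $N$ of the minimum of $\nu_{s_m}$ on $\wedge^j\Lambda$. By Lemma \ref{lem-good} for $y\circ g_m$, this applies to $g_me_I$, $g_me_J$ and $g_me'_H$ for some good triple $(I,J,H)$. We use each of the three vectors for one estimate.

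First, Lemma \ref{lem-slope} gives $\slope^--\slope^+\ge p^m\bar r^{(m)}_H$.

Second, put $\theta=0$ if $m<m_0$ and $\theta=hp^{-m_0}$ if $m=m_0$. Minimality and \eqref{eq-Frob} give $\psi_I(m+1)\ge\psi_j(m)-O(\theta)$, while $\psi_I(m)\le\psi_j(m)+N$. Concavity on $[s_{m+1},s_m]$, with \eqref{eq-diff} and \eqref{eq-beta}, gives
\[
\slope^-\le p^m\big(\bar\mu^{(m)}_I+O(1+\theta)\big).
\]

Third, put $\eta=\mu^{(m-1)}$ if $m\ge2$ and $\eta=\rho$ if $m=1$. We claim that
\[
\slope^+\ge p^{m-1}\big(\bar\eta_J-O(1)\big).
\]
For $m\ge2$ this follows in the same way from concavity on $[s_m,s_{m-1}]$ and $\psi_J(m-1)\ge\psi_J(m)-N$. For $m=1$, the gaps of $\beta^{(0)}$ exceed $N$. So by \eqref{eq-triang}, $p^{\beta^{(0)}_J}e'_J\equiv g_1e_J$ modulo $p^{N+1}\wedge^j\Lambda$. Hence $\slope^+=\slope_1^+(e'_J)$, and Lemma \ref{lem-slope} applies.

The three estimates give
\begin{equation}\label{eq-final}
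\bar r^{(m)}_H-\bar\mu^{(m)}_I+\tfrac1p\bar\eta_J\le O(1+\theta),
\end{equation}
with a constant independent of $m_0$. Now use that $(I,J,H)$ is good, with $\mu=\mu^{(m)}$. In case (a), and in case (b) for odd $m$, we have $r^{(m)}=\mu$ and take $\xi=\eta/p$. In case (b) for even $m$, we have $\eta/p=\mu$ and take $\xi=r$. The condition on gaps holds by hypothesis in case (a), and by the choice of $R$ in case (b).

So the left side of \eqref{eq-final} is at least $h/(pd)$ if $m\ge2$. If $m=1$ it is at least $i/(pd)$, and then $\theta=0$. For $m_0$, $i$ and $h$ large this is a contradiction. Hence $\delta\le O(\log h)$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm-2}}

\subsubsection{The unramified case}
For bounded $h$, any sum of crystalline characters with the given weights will do. Kisin modules and their Nygaard filtrations commute with extension of the residue field. So we may assume that $K=F$, and take $T$ as in \S\ref{sub-D}.

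Let $X_i$ be the matrix of $(g_1e_l)$ in the basis of $\Fil^i\M^*$. Proposition \ref{prop-position} and Cramer's rule give
\[
v_{1/p}(X_i^{\pm1})\ge\pm\tfrac1d\,v_{1/p}(\det X_i)-O(\log h).
\]
In the notation of Lemma \ref{lem-minor} we have $A=X_aX_b^{-1}$. So $v_{1/p}(A)\ge\frac{kL}{pd}-O(\log h)$, and
\[
\sum_{a<i<b}\ell_i=v_\infty(\wedge^{d-k}A)\ge(d-k)\,v_{1/p}(A)\ge\frac{k(d-k)}{pd}L-O(\log h).
\]
Cutting at the weights gives the lower bound on every interval. The upper bound is Theorem \ref{Thm-1}.

\subsubsection{The ramified case}
Let $K'/\Q_p$ be a finite Galois extension containing $K$, and let $d$ be its degree. Call two embeddings $\iota,\iota':K\to K'$ equivalent if they agree on $K_0$ and $v(\iota\pi-\iota'\pi)\ge s_K$. All classes have the same size $q\ge2$. Let $S$ be a set of representatives. A product of powers of conjugates of a Lubin--Tate character gives a crystalline character $\chi:G_K\to\O_{K'}^\times$ with labelled weight $0$ on $S$ and $h$ elsewhere. Let $T=\O_{K'}(\chi)$, regarded as a $\Z_p$-lattice. Then $d_i=d/q$ for $0<i\le h$.

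The module $\M$ is $\fS$-free, hence free of rank one over the regular ring $\O_{K'}\otimes_{\Z_p}\fS=\prod_{\sigma:K_0\to K'}\O_{K'}[\![u]\!]$. Let $G$ be the element whose $\sigma$-component is $\prod(u-\iota\pi)$, over the $\iota\in S$ extending $\sigma$. The labelled weights give $\M^*=(E/G)^h\M$. So $\Fil^i\M^*=G^i\M^*$ and $\Fil^iM=G^iM$ for $0\le i\le h$.

On the $\iota$-component of $M[\frac1p]\simeq\prod_\iota K'$, the element $G$ acts as $0$ if $\iota\in S$. Otherwise it acts as a scalar of valuation
\[
\frac1q\sum_{\iota'}\min\big(s_K,v(\iota\pi-\iota'\pi)\big)=\frac{v_{s_K}(E)}q=\frac{c_K}q ,
\]
where $\iota'$ runs over the embeddings that agree with $\iota$ on $K_0$. Here we used that each summand depends only on the class of $\iota'$. Hence $\ell_i=(d-\frac dq)\frac{c_K}q=\frac{c_K}d\,d_i(d-d_i)$ for $0<i<h$. \qed

\subsection{The proof of Proposition \ref{prop-00h}}

Let $A$ be the matrix of $E^h\M=\Fil^h\M^*\subset\M^*$, and put $\alpha=v_{1/p}(A)$. By \eqref{eq-corank1} it suffices to bound $\alpha$. Since $d=3$, some nonzero linear form $y$ on $D$ kills the two lines $\Fil^hD$ and $\varphi(\Fil^hD)$. Let $n(s)$ and $n^*(s)$ be the least values of $v_s\circ y$ on a basis of $\M$ and of $\M^*$. Put $\sigma=s'/p$, so that $p^{-2}<\sigma\le p^{-1}$.

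By \eqref{eq-Kisin} and its Frobenius pullback, the values of $y$ on $\M$ have no poles in the disc $v(u)>p^{-2}$. So $n(\sigma)\le n(1/p)$.

The linear form $y'=\varphi^{-1}\circ y\circ\varphi$ kills $\Fil^hD$. For $s\le1/p$, the number $n^*(s)$ is the least value of $v_{ps}\circ y'$ on a basis of $\M$. For $s\ge\sigma$, Proposition \ref{prop-basis} with $i=h$ lets us replace this basis by $f_1,f_2,z^{-h}f_3$, at the cost of $O(\log h)$. On these vectors $y'$ takes constant values. So $n^*(\sigma)=n^*(1/p)+O(\log h)$.

Lemma \ref{lem-concave} gives $v_\sigma(A)\ge\alpha/p$, and Cramer's rule gives $v_{1/p}(A^{-1})\ge2\alpha-2h/p$. Since $E^{-h}A$ expresses a basis of $\M$ in a basis of $\M^*$,
\[
n(\sigma)\ge n^*(\sigma)+\frac\alpha p-h\sigma,\qquad n^*(1/p)\ge n(1/p)+2\alpha-\frac hp .
\]
Adding these, we get $(2+\frac1p)\alpha\le\frac hp+\frac h{p^2}+O(\log h)$, as required. \qed

\begin{thebibliography}{BGK}

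\bibitem[BGK]{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem[BM]{BM} C.~Breuil and A.~M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\GL_2(\mathbf Z_p)$ et de ${\rm Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$ en $\ell=p$}, Duke Math. J. \textbf{115} (2002), 205--310.

\bibitem[CF]{CF} P.~Colmez and J.-M.~Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000), 1--43.

\bibitem[DR]{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

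\bibitem[Fon]{Fon} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[GL]{GL} H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and applications}, arXiv:2411.11084.

\bibitem[GLS]{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

\bibitem[GI]{GI} O.~Goldman and N.~Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem[Kis]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Liu]{Liu} T.~Liu, \emph{Torsion graded pieces of Nygaard filtration for crystalline representation}, arXiv:2408.13422.

\bibitem[Min]{Min} Y.~Min, \emph{Congruences of first syntomic cohomology groups and Bloch--Kato Selmer groups}, arXiv:2605.09987.

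\bibitem[Pha]{Pham} D.~Pham, \emph{Prismatic $F$-gauges and a result of T.~Liu}, arXiv:2411.04069.

\end{thebibliography}

\end{document}
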